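\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{informal}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T^d}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\fl}{\mathsf f}
\newcommand{\wto}{\overset{w}{\longrightarrow}}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\title[Optimal Transport Maps without Smoothness]{Central Limit Theorems for\\ Optimal Transport Maps without Smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

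\begin{abstract}
On the flat torus, the Brenier map onto a kernel density estimator is known to obey a pointwise central limit theorem when $d\ge3$, both densities have more than two derivatives, and the bandwidth exceeds $n^{-1/(d+4)}$. We show that no smoothness is needed. If the densities are measurable and bounded away from zero and infinity, the estimator is asymptotically normal at almost every point, for every $d\ge2$ and every bandwidth $n^{-a}$ with $0<a<1/d$. It can be centered at the population map as soon as the target density has some positive smoothness, with no further assumption on the source. We then also obtain the limiting covariance for $d=2$. The main tool is a pointwise linearization of the Monge--Amp\`ere equation which does not require uniform ellipticity.
\end{abstract}
\maketitle

\section{Introduction}

The Brenier map between two densities is the gradient of a convex function which transports the first onto the second. When the target is known only through a sample, the map is often estimated by plugging in a density estimator, and inference requires the limit law of the resulting random map. The available pointwise limit laws assume smooth densities. A kernel density estimator, by contrast, is asymptotically normal at every Lebesgue point of a bounded positive density. We show that the plugin Brenier map has a similar property.

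We work on $\T=\R^d/\mathbb Z^d$ with $d\ge2$. Throughout, $p$ and $q$ are measurable probability densities such that $p,q,1/p,1/q$ are bounded. Write $T[p,\rho]$ for the continuous Brenier map from $p$ to a density $\rho$. Given an i.i.d.\ sample $Y_1,\dots,Y_n$ from $q$, with empirical measure $Q_n$, and a kernel $K_h=h^{-d}K(\cdot/h)$, set
\[
\hat q_n=K_{h_n}\star Q_n,\quad q_h=K_h\star q,\quad \hat T_n=T[p,\hat q_n],\quad \bar T_h=T[p,q_h],\quad T_0=T[p,q].
\]
If $\hat q_n$ is not positive, we take $\hat T_n=\mathrm{Id}$.

Manole, Balakrishnan, Niles-Weed and Wasserman \cite[Theorem 5]{MBNW} proved that
\begin{equation}\label{eq:old}
\sqrt{nh_n^{d-2}}\big(\hat T_n(x)-T_0(x)\big)\wto N(0,\Sigma(x))
\end{equation}
when $d\ge3$, $p,q\in\mathcal C^s$ with $s>2$, and $h_n=cn^{-a}$ with $1/(d+2s)<a<1/(d+4)$. For $d=2$ they treated uniform densities and left the general case open. Our main result is the following.

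\begin{informal}[Informal]
Let $d\ge2$ and $h_n=cn^{-a}$ with $0<a<1/d$. With no further assumption on $p$ and $q$, the vector $\hat T_n(x)-\bar T_{h_n}(x)$ is asymptotically normal for almost every $x$. For $d\ge3$, the scaling and covariance are those of \eqref{eq:old}. If $q\in\mathcal C^s$ for some $s>0$ and $a>1/(d+2s)$, then $\bar T_{h_n}$ may be replaced by $T_0$. If both densities are H\"older continuous, no point $x$ is excluded.
\end{informal}

The linearization behind \eqref{eq:old} is revisited in the survey \cite{dB}, and \cite{GS} obtains a linearization on smooth convex domains. There are recent limit laws for empirical potentials \cite{GMS} and for scalar functionals of empirical maps \cite{Ko}, again for regular densities. For uniform measures, \cite{GH} describes the fluctuations of the averaged displacement. For discontinuous densities there are integral stability bounds, such as those of \cite{Lo,ACDF,CDK}, but we know of no pointwise limit law in dimension greater than one.

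Let us describe the proof. As in \cite{Lo,ACDF}, we differentiate the Monge--Amp\`ere equation along a path of densities. This produces the operator $-\dv(p(\nabla^2\varphi)^{-1}\nabla\cdot)$ of \cite{MBNW,CDK}, where $\varphi$ is the Brenier potential. For measurable densities, $\nabla^2\varphi$ and its inverse are only controlled in $L^{1+c}$, so Schauder theory is unavailable. We replace it by three arguments.

The first is a gradient estimate at one point, valid at all scales at which the map is nearly affine. It uses the compactness method of \cite{AL}, and is related to the gradient estimates of \cite{GN} for continuous densities and to the Sobolev inequalities of \cite{TW}. The second shows that the solution of the linearized equation changes by a polynomially small amount along the path. It combines a quantitative form of the Hessian stability of \cite{DF}, obtained from an entropy computation in the spirit of \cite{Kol}, with the truncation method of \cite{AF,Le}, carried out on the sections of $\varphi$. The third shows that, near almost every point, the maps $\bar T_h$ are nearly affine at all small scales, simultaneously for all small $h$. Above the bandwidth this follows from a square function estimate. Below it, we use an excess decay with weak data terms, as in \cite{GHO}, and show that the best affine approximation follows a flow driven by a martingale.

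\subsection{Outline}
Section~\ref{sec:main} states the results. Section~\ref{sec:lin} proves the linearization, Section~\ref{sec:bv} bounds the bias and computes the variance, and Section~\ref{sec:pf} proves the central limit theorem. Section~\ref{sec:disc} lists what remains open. The second and third arguments above are given in Appendices~\ref{app:comp} and~\ref{app:reg}.

\subsection{Notation}
Functions on $\T$ are identified with periodic functions on $\R^d$. We write $B_r=B_r(0)$, $\fint$ for an average, and $\cM$ for the uncentered Hardy--Littlewood maximal operator. For a positive definite matrix $H$, put $|\xi|_H^2=\xi\cdot H^{-1}\xi$, so that
\begin{equation}\label{eq:norms}
|\xi|^2\le(\tr H)|\xi|_H^2,\qquad |\xi|_H^2\le(\tr H^{-1})|\xi|^2,\qquad |H^{-1}\xi|^2\le(\tr H^{-1})|\xi|_H^2 .
\end{equation}

The kernel $K\in\mathcal C_c^\infty(B_1)$ is even and integrates to one. We assume that \emph{either $K\ge0$ or $q$ is continuous}. We may then fix $\gamma$ and $h_0<1/2$ such that $p$, $q$ and $q_h$, $h\le h_0$, take values in $[2/\gamma,\gamma/2]$. Let $\cD$ be the set of densities on $\T$ with values in $[1/\gamma,\gamma]$. With $J(z)=zK(z)$ and $J_h=h^{-d}J(\cdot/h)$, we have
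\begin{equation}\label{eq:vh}
\partial_hq_h=-\dv v_h,\qquad v_h=J_h\star q,\qquad \textstyle\int J=0 .
\end{equation}
Positive constants $C,c$ change from line to line. They may depend on $d,\gamma,K$ and the point under study, but never on $n$, $h$, or the smoothness of approximating densities. An \emph{exponent} $c$ depends only on $d$ and $\gamma$.

\subsection{Background on the Monge--Amp\`ere Equation}
Part (i) below is due to \cite{CE,Ca,Mc}. For (ii) and the geometric claims in (iii), see \cite{CG,AFT} and \cite[Chapter 4]{Fi}. Estimate \eqref{eq:W21} is the theorem of \cite{DFS,Sc}, applied to $\varphi$ and to its Legendre transform $\psi$.

\begin{theorem}\label{thm:back}
Let $p,\rho\in\cD$.
\begin{enumerate}
\item[(i)] $T=T[p,\rho]=\nabla\varphi$, where $\varphi$ is convex and $\varphi-|\cdot|^2/2$ is periodic. The maps $T$ and $T^{-1}=\nabla\psi$ are locally H\"older continuous, uniformly over $\cD$. Hence $(p,\rho)\mapsto T$ is uniformly continuous from the weak topology to the uniform norm. Almost everywhere, $T$ is differentiable and $H=\nabla T$ is symmetric and satisfies $\rho(T)\det H=p$. If $p,\rho\in\mathcal C^s$ with $s\notin\mathbb N$, then $H$ is bounded in $\mathcal C^s$ in terms of their norms.
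\end{enumerate}
Assume further that $p,\rho$ are smooth, and define the sections
\[
\cS(z,t)=\{z':\varphi(z')-\varphi(z)-T(z)\cdot(z'-z)<t\}.
\]
\begin{enumerate}
\item[(ii)] $|\cS(z,t)|\asymp t^{d/2}$, and $z'\in\cS(z,t)$ implies $\cS(z,t)\subset\cS(z',Ct)$. Up to constants depending on $d,\gamma$, the sections are the balls of a space of homogeneous type.
\item[(iii)] Call $\varphi$ \emph{round} at $(z,r)$, with constant $R$, if $B_{r/R}(z)\subset\cS(z,r^2)\subset B_{Rr}(z)$. In that case, for $B=B_{R'r}(z)$ and $C=C(d,\gamma,R,R')$, we have $|T-T(z)|\le Cr$ on $B$, and
\begin{gather}
\fint_B|H|^{1+c}+|H^{-1}|^{1+c}\le C,\label{eq:W21}\\
\operatorname{diam}\cS\le C(|\cS|/r^d)^c\,r\quad\text{for each section $\cS$ meeting $B$ with $|\cS|\le r^d$}.\label{eq:diam}
\end{gather}
This also applies to $\varphi\circ L$ for linear $L$ with $\det L=1$. For each $(z,r)$, some such $L$ makes $\varphi\circ L$ round at $(L^{-1}z,r)$ with $R=R(d,\gamma)$.
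\end{enumerate}
\end{theorem}

We also use an elementary bound. If $T$ is continuous and monotone, $a$ is an affine map and $\alpha\le1$, then
\begin{equation}\label{eq:mono}
\fint_{B_{2r}}|T-a|\le\alpha r\quad\Longrightarrow\quad\sup_{B_r}|T-a|\le C\alpha^{1/(d+1)}r,
\end{equation}
where $C$ depends on $d$ and $|\nabla a|$. Indeed, if $|T-a|=mr$ at a point of $B_r$, monotonicity gives $|T-a|\ge mr/4$ on a cone with that vertex, of fixed aperture and of length $c\min(m,1)r$.

\section{Main Results}\label{sec:main}

\subsection{Regular Points}
Given $x\in\T$, write $y_*=T_0(x)$. We call $x$ \emph{regular} if:
\begin{enumerate}
\item[(a)] $x$ and $y_*$ are Lebesgue points of $p$ and $q$ respectively, with values $p_*$ and $q_*$;
\item[(b)] $\bar T_h(x)=y_*+O(h)$ as $h\to0$;
\item[(c)] for a positive definite matrix $H_*$ with $q_*\det H_*=p_*$,
\[
\bar T_h(z)-\bar T_h(x)=H_*(z-x)+o(|z-x|)\quad\text{as }(z,h)\to(x,0).
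\]
\end{enumerate}
Then $H_*=\nabla T_0(x)$, and we put $M_*=H_*^{-1}$. Regularity depends only on $p,q,K$, and not on the sequence $h_n$.

\begin{theorem}\label{thm:reg}
Almost every point is regular. If $p$ and $q$ are H\"older continuous, every point is regular.
\end{theorem}

\subsection{Linearization of the Monge--Amp\`ere Equation}
Consider a perturbation of $q_h$ of amplitude $\delta$ which oscillates at scale $h$. It moves mass over distances of order $h\delta$. The next result shows that the response of the map at a regular point is linear, up to an error of smaller order.

\begin{theorem}\label{thm:lin}
Let $x$ be regular, $h_n\to0$, and $0<\delta_n\le h_n^\kappa$ for some $\kappa>0$. There are linear maps $\cL_n$, from mean-zero functions in $L^2(\T)$ to $\R^d$, with the following property. For all large $n$, and every smooth periodic vector field $v$ such that
\begin{equation}\label{eq:v}
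\|v\|_\infty+h_n\|\nabla v\|_\infty+h_n^2\|\nabla^2v\|_\infty\le h_n\delta_n,
\end{equation}
the density $\rho=q_{h_n}-\dv v$ satisfies
\[
\big|T[p,\rho](x)-\bar T_{h_n}(x)-\cL_n(\rho-q_{h_n})\big|\le h_n\delta_n^{1+c}.
\]
\end{theorem}

\subsection{Pointwise Bias}
The following condition involves only $q$, and only at one point:
\begin{equation}\label{eq:mean}
\fint_{B_r(y_*)}|q-q_*|=O(r^\beta)\quad\text{as $r\to0$, for some }\beta>0 .
\end{equation}
It holds everywhere if $q$ is H\"older continuous.

\begin{proposition}\label{prop:bias}
{\rm(i)} Let $q\in\mathcal C^s(\T)$ for some $s>0$, and let the moments of $K$ of orders in $[1,s+1)$ vanish. Then, at every regular point,
\begin{equation}\label{eq:bias}
|\bar T_h(x)-T_0(x)|=O\big(h^{s+1}\log(1/h)\big).
\end{equation}
{\rm(ii)} Let $q\in W^{\beta,1}(\T)$ for some $\beta\in(0,1)$. Then \eqref{eq:mean} and \eqref{eq:bias} hold for almost every $x$, with some $s=s(\beta,d,\gamma)>0$.
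\end{proposition}

Part (ii) allows jumps, since it covers all densities of bounded variation.

\subsection{Pointwise Central Limit Theorem}

\begin{theorem}\label{thm:clt}
Let $h_n\to0$ and $nh_n^{d+\epsilon}\to\infty$ for some $\epsilon>0$. The following hold at every regular point $x$. They thus hold almost everywhere, and everywhere if $p,q$ are H\"older continuous.
\begin{enumerate}
\item[(i)] If $d\ge3$, then $\sqrt{nh_n^{d-2}}\,\big(\hat T_n(x)-\bar T_{h_n}(x)\big)\wto N(0,\Sigma(x))$, where
\[
\Sigma(x)=\frac1{p_*}\int_{\R^d}\xi\xi^\top\left(\frac{\mathcal F[K](M_*\xi)}{2\pi\,\xi\cdot M_*\xi}\right)^2d\xi,\qquad \mathcal F[K](\xi)=\int K(z)e^{-2\pi iz\cdot\xi}dz .
\]
\item[(ii)] If $d=2$, there are deterministic positive definite matrices $\Sigma_n(x)$ such that
\[
\sqrt n\,\Sigma_n(x)^{-1/2}\big(\hat T_n(x)-\bar T_{h_n}(x)\big)\wto N(0,I_2).
\]
If \eqref{eq:mean} also holds, then
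\[
\sqrt{\frac n{\log(1/h_n)}}\,\big(\hat T_n(x)-\bar T_{h_n}(x)\big)\wto N(0,\Sigma(x)),\qquad\Sigma(x)=\frac{H_*}{4\pi\sqrt{p_*q_*}} .
\]
\item[(iii)] If \eqref{eq:bias} holds and $nh_n^{d+2s}\log^2(1/h_n)\to0$, then $\bar T_{h_n}(x)$ may be replaced by $T_0(x)$ in {\rm(i)} and {\rm(ii)}.
\end{enumerate}
\end{theorem}

The matrix in (i) is that of \cite{MBNW}, so Theorem~\ref{thm:clt} and Proposition~\ref{prop:bias} contain \eqref{eq:old}. The range $a<1/d$ cannot be enlarged for this estimator. If $nh_n^d=O(1)$, then with probability tending to one some ball of radius $h_n$ contains no observation, and $\hat q_n$ is not positive.

\section{Quantitative Linearization of the Monge--Amp\`ere Equation}\label{sec:lin}

We fix a regular point and take it to be $x=0$. In the first three subsections, $p,\rho\in\cD$ are arbitrary smooth densities, $T=T[p,\rho]=\nabla\varphi$, and $H=\nabla^2\varphi$.

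\subsection{The Linearized Operator}
Define $\cE(u,\phi)=\int p\,H^{-1}\nabla u\cdot\nabla\phi$. Let $\rho$ move along a smooth path with velocity $\dot\rho=-\dv v$. By the implicit function theorem, $T$ moves smoothly, with velocity $\nabla u$ for a periodic $u$; see \cite{Lo,ACDF}. Differentiating $\int f(T)p=\int f\rho$ and setting $\phi=f\circ T$, we obtain
\begin{equation}\label{eq:pde}
\cE(u,\phi)=\int p\,H^{-1}V\cdot\nabla\phi=\int\dot\rho(T)\det H\,\phi,\qquad V=(v/\rho)\circ T .
\end{equation}
This holds over $\T$ for periodic Lipschitz $\phi$, and over $\R^d$ for compactly supported Lipschitz $\phi$. We have $\int_{\T}\tr H=d$, and $\int_{\T}\tr H^{-1}\le\gamma^2\int_{\T}\Delta\psi=\gamma^2d$. Taking $\phi=u$ therefore gives
\begin{equation}\label{eq:energy}
\int_{\T}|\nabla u|_H^2\le C\int_{\T}|v|^2\Delta\psi\le C\|v\|_\infty^2 .
\end{equation}

We measure the distance to the affine model at scale $r$ by
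\[
\fl(r)=\frac1r\sup_{z\in B_{2r}}|T(z)-T(0)-H_*z|+\fint_{B_{2r}}|p-p_*|+|\rho(T)-q_*| ,
\]
and write $N_r(u)^2=\fint_{B_r}|\nabla u|_H^2$.

For a matrix $A$ with positive eigenvalues, let $\Theta(A)=\tr A-d-\log\det A\ge0$. If two positive definite fields $H',H''$ satisfy \eqref{eq:W21} on $B_r$, and $\alpha\le1$, then
\begin{equation}\label{eq:Theta}
\fint_{B_r}\Theta(H'^{-1}H'')\le\alpha\quad\Longrightarrow\quad\fint_{B_r}|H'-H''|+|H'^{-1}-H''^{-1}|\le C\alpha^c .
\end{equation}
Indeed, the eigenvalues of $H'^{-1}H''$ are $1+O(\alpha^{1/4})$ off a set of relative measure $\alpha^{1/2}$, and H\"older's inequality handles that set.

\begin{lemma}\label{lem:flat}
Let $m=2d/(d-1)$. If $\fl(r)$ is small enough, then $\varphi$ is round at $(0,r)$, and for all $u\in W^{1,2}(B_r)$,
\begin{gather}
\fint_{B_r}|H-H_*|+|H^{-1}-M_*|\le C\fl(r)^c,\qquad\fint_{B_r}|\nabla u|\le CN_r(u),\label{eq:H}\\
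\fint_{B_r}u^2\tr H\le C\fint_{B_r}u^2+C\fl(r)^2r^2N_r(u)^2,\label{eq:trace}\\
\Big(\fint_{B_r}|u|^m\Big)^{1/m}\le C\fint_{B_r}|u|+CrN_r(u).\label{eq:sob}
\end{gather}
Inequality \eqref{eq:sob} also holds on $\T$, with $r=1$ and no condition on $\fl$.
\end{lemma}

\begin{proof}
Rescale to $r=1$ and let $e=T-T(0)-H_*z$. Since $|e|\le\fl(1)$ on $B_2$, the potential is round. For a nonnegative cutoff $\chi$ supported in $B_2$,
\[
\int\chi\,\Theta(M_*H)=-\int\nabla\chi\cdot M_*e-\int\chi\log\frac{p\,q_*}{p_*\,\rho(T)}\le C\fl(1).
\]
Now \eqref{eq:H} follows from \eqref{eq:Theta} and \eqref{eq:norms}.

Let $Z=\int_{B_1}u^2\tr H$. By \eqref{eq:norms}, $\int_{B_1}|\nabla(u^2)|\le CZ^{1/2}N_1(u)$. Write $\tr H=\tr H_*+\dv e$, integrate by parts, and use the trace inequality in $W^{1,1}(B_1)$. This gives
\[
Z\le C\int_{B_1}u^2+C\fl(1)Z^{1/2}N_1(u),
\]
which proves \eqref{eq:trace}. The Sobolev inequality in $W^{1,1}$, applied to $u^2$, then gives $\|u\|_m\le C\|u\|_2+CN_1(u)$. Interpolation yields \eqref{eq:sob}. On $\T$, use the bounded field $e=T-\mathrm{Id}$.
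\end{proof}

\subsection{A Pointwise Gradient Estimate}
For a Lipschitz function $u$, set $N_r=N_r(u)$ and
\begin{gather*}
a_r=\fint_{B_r}\nabla u,\qquad X_r=N_r(u-a_r\cdot z),\qquad\omega_r=\inf_{k\in\R}\Big(\fint_{B_r}|\rho(T)-k|^2\tr H^{-1}\Big)^{1/2},\\
\lambda_r=\sup\big\{|B_r|^{-1}\cE(u,\phi):\phi\in\mathcal C_c^\infty(B_r),\ N_r(\phi)\le1\big\}.
\end{gather*}
If $\fl(r)$ is small, H\"older's inequality and \eqref{eq:W21} show that
\begin{equation}\label{eq:omega}
\omega_r\le C\min\Big\{\Big(\fint_{B_r}|\rho(T)-q_*|\Big)^c,\ r\|\nabla\rho\|_\infty\Big\}.
\end{equation}

\begin{proposition}\label{prop:grad}
There are $\theta,\epsilon_0\in(0,1)$ with the following property. Let all radii range over $\cR=\{\theta^j:j\in\mathbb Z\}$. If $r<R$ and $\fl\le\epsilon_0$ on $[r,R]$, then
\begin{align}
N_r&\le C\,\Gamma(r,R)N_R+C\sum_{r<\tau\le R}\Gamma(r,\tau)\lambda_\tau,\qquad\Gamma(r,R)=\exp\Big(C\sum_{r<\tau\le R}\omega_\tau\Big),\label{eq:R1}\\
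X_r&\le C(r/R)^{3/4}N_R+C\sum_{r<\tau\le R}(r/\tau)^{3/4}(\omega_\tau N_\tau+\lambda_\tau),\label{eq:R2}\\
|a_r-a_R|&\le C\sum_{r<\tau\le R}X_\tau.\label{eq:R3}
\end{align}
\end{proposition}

Rounding a radius to $\cR$ only changes constants, and we do so without comment.

\begin{proof}
By \eqref{eq:H}, $N_r\asymp|a_r|+X_r$ and $X_r\asymp\inf_aN_r(u-a\cdot z)$.

\step{Step 1: Homogeneous solutions.}
We claim that there is $C_1$ with the following property. If $\theta<1/8$, if $\fl(r)$ is small enough in terms of $\theta$, and if $\lambda_r(w)=0$, then $X_{\theta r}(w)\le C_1\theta N_r(w)$.

Rescale to $r=1$. Take any sequence of data with $\fl_k(1)\to0$, and solutions $w_k$ with mean zero and $N_1(w_k)=1$. Put $A_k=p_kH_k^{-1}$ and $A=p_*M_*$. By Lemma~\ref{lem:flat}, along a subsequence, $w_k\to w$ and $A_k^{\pm1/2}\to A^{\pm1/2}$ in $L^2(B_1)$, while $A_k^{1/2}\nabla w_k$ converges weakly in $L^2$. Hence $\nabla w_k\rightharpoonup\nabla w$ and $A_k\nabla w_k\rightharpoonup A\nabla w$ in $L^1$. So $\dv(A\nabla w)=0$ and $\|w\|_{\mathcal C^2(B_{1/2})}\le C$.

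Let $\chi\in\mathcal C_c^\infty(B_{1/3})$ equal one on $B_{1/4}$, and put $\chi_k=\chi(M_*(T_k-T_k(0)))$. For large $k$, this function equals one on $B_{1/8}$, is supported in $B_{1/2}$, and satisfies $|\nabla\chi_k|_{H_k}^2\le C\tr H_k$. Testing with $\chi_k^2(w_k-w)$ gives
\begin{multline*}
\int\chi_k^2A_k\nabla(w_k-w)\cdot\nabla(w_k-w)\\
\le\Big|\int\chi_k^2\nabla w\cdot A_k\nabla(w_k-w)\Big|+C\Big(\int_{B_{1/2}}(w_k-w)^2\tr H_k\Big)^{1/2}.
\end{multline*}
The first term tends to zero by weak convergence, and the second by \eqref{eq:trace}. Thus $N_\theta(w_k-\nabla w(0)\cdot z)\le C\theta+o(1)$, which proves the claim.

\step{Step 2: Iteration.}
We have $pH^{-1}=\rho(T)\operatorname{cof}H$, and $\operatorname{cof}H$ is divergence free. Hence $\rho(T)$ may be replaced by $\rho(T)-k$ in $\cE(a\cdot z,\phi)$, and $\lambda_r(a\cdot z)\le C\omega_r|a|$. Split $u-a_r\cdot z=w+w'$ on $B_r$, where $\lambda_r(w)=0$ and $w'\in W_0^{1,2}(B_r)$. Then $N_r(w)\le CX_r$ and $N_r(w')\le C(\lambda_r+\omega_r|a_r|)$. For a fixed small $\theta$, Step 1 and \eqref{eq:H} give
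\[
X_{\theta r}\le\theta^{3/4}X_r+C(\omega_r|a_r|+\lambda_r),\qquad|a_{\theta r}-a_r|\le CX_r .
\]
These imply \eqref{eq:R2} and \eqref{eq:R3}. For a large constant $C'$, the quantity $Z_r=|a_r|+C'X_r\asymp N_r$ obeys $Z_{\theta r}\le(1+C\omega_r)Z_r+C\lambda_r$. This implies \eqref{eq:R1}.
\end{proof}

\subsection{Comparison of Two Linearized Equations}
The energies attached to two nearby targets need not be comparable. The next result, proved in Appendix~\ref{app:comp}, overcomes this by modifying one solution on a small set. Given $\ell\in(0,1)$, write $\|f\|_*=\sup_{r\ge\ell}\fint_{B_r}|f|$.

\begin{proposition}\label{prop:comp}
Let $p,\rho,\rho_0\in\cD$ be smooth. Suppose that the potentials of $(p,\rho)$ and $(p,\rho_0)$, with Hessians $H$ and $H_0$, are uniformly round at $(0,r)$ for all $r\ge\ell$. Let $u,u_0$ be periodic solutions of the first equality in \eqref{eq:pde} for these pairs, with smooth fields $V,V_0$. Assume that $|V|,|V_0|\le1$, that $\||\nabla u|_H^2\|_*\le1$, and that
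\[
\big\||H-H_0|+|H^{-1}-H_0^{-1}|+|V-V_0|\big\|_*\le\alpha
\]
for a small enough $\alpha$. Then there is a periodic Lipschitz function $\tilde u$ such that
\[
\|\nabla(u-\tilde u)\|_*+\Big(\int_{\T}|\nabla(\tilde u-u_0)|_{H_0}^2\Big)^{1/2}+\sup_{r\ge\ell}\lambda_r(\tilde u-u_0)\le C\alpha^c,
\]
where $\lambda_r$ refers to $(p,\rho_0)$. The constant $C$ depends on the roundness constant, but $c$ does not.
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:lin}}
Write $h=h_n$ and $\delta=\delta_n$. Choose radii $\ell\asymp h\delta^{1/2}$ and $\ell_0\asymp h\delta^2$ in $\cR$. By Theorem~\ref{thm:back}(i), there are smooth $p_n\in\cD$ such that
\[
\|p_n-p\|_1\le\ell_0^{d+1},\qquad\sup_{\rho\in\cD}\|T[p_n,\rho]-T[p,\rho]\|_\infty\le\ell_0^2 .
\]
For $t\in[0,1]$, let $\rho_t=q_h-t\dv v$, which lies in $\cD$ for large $n$. Let $T^t,H_t,\fl_t,u_t,V_t$ be the objects attached to $(p_n,\rho_t)$ and to this path. Define
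\[
\cL_n(\xi)=a_\ell(u),\quad\text{where $u$ solves \eqref{eq:pde} for $(p_n,q_h)$ with }\dot\rho=\xi .
\]
By (b), (c) and a change of variables, for small $r\ge\ell_0$,
\begin{equation}\label{eq:qh}
\fint_{B_{2r}}|q_h(T^0)-q_*|\le C\fint_{B_{C(r+h)}(y_*)}|q-q_*| .
\end{equation}
Together with (a) and (c), this shows that
\begin{equation}\label{eq:f0}
\lim_{r_0\to0}\ \limsup_{n\to\infty}\ \sup_{\ell_0\le r\le2r_0}\fl_0(r)=0 .
\end{equation}
We fix in turn small numbers $\eta\le1/8$, $\epsilon\le\epsilon_0$ and $r_0\in\cR$, and then take $n$ large. Constants may depend on these numbers unless we say otherwise.

\step{Step 1: A priori bounds.}
Suppose that $\fl_t\le\epsilon$ on $[\ell_0,r_0]$. By Lemma~\ref{lem:flat} and periodicity, the potential is uniformly round at $(0,r)$ for all $r\ge\ell_0$. By \eqref{eq:omega}, $\Gamma(r,R)\le(R/r)^{C\epsilon^c}$ with $C$ independent of $\epsilon$ and $r_0$. Also $\log(1/\ell_0)\le C_\kappa\log(1/\delta)$. Hence, for $\epsilon$ small in terms of $\eta$ and $\kappa$, \eqref{eq:R1} gives for every periodic Lipschitz $u$
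\begin{equation}\label{eq:apriori}
N_r(u)\le C\delta^{-\eta}\Big[\Big(\int_{\T}|\nabla u|_{H_t}^2\Big)^{1/2}+\sup_{\tau\ge r}\lambda_\tau(u)\Big],\qquad r\ge\ell_0 .
\end{equation}
The two forms of \eqref{eq:pde} give $\lambda_r(u_t)\le C\delta\min(h,r)$, and \eqref{eq:omega} gives $\omega_r\le Cr/h$. Using \eqref{eq:energy}, \eqref{eq:apriori}, and then \eqref{eq:R2} with $R\asymp h$, we find for all $r\ge\ell_0$
\begin{equation}\label{eq:ut}
N_r(u_t)\le Ch\delta^{1-\eta},\qquad X_r(u_t)\le Ch\delta^{1-\eta}\min(1,r/h)^{3/4}\le Cr\delta^{1/4}.
\end{equation}

\step{Step 2: Flatness persists.}
Suppose that the hypothesis of Step 1 holds at all times up to $t$. Integrating \eqref{eq:ut} in time gives, for $r\ge\ell_0$,
\begin{equation}\label{eq:close}
\fint_{B_r}|T^t-T^0|\le Ch\delta^{1-\eta},\qquad\inf_{a\in\R^d}\fint_{B_r}|T^t-T^0-a|\le Cr\delta^{1/4}.
\end{equation}
Moreover, by \eqref{eq:v},
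\begin{equation}\label{eq:rho}
|\rho_t(T^t)-\rho_0(T^0)|+\frac{|V_t-V_0|}{h\delta}\le C\delta+\frac Ch|T^t-T^0| .
\end{equation}
By \eqref{eq:mono}, it follows that $\fl_t(r)\le C_0(\fl_0(2r)+C\delta^{1/4})^{1/(d+1)}$ on $[\ell_0,r_0]$, with $C_0$ independent of $\epsilon$ and $r_0$. By \eqref{eq:f0}, we may choose $r_0$ so that this is at most $\epsilon/2$ for large $n$. By continuity in $t$, the hypothesis of Step 1 holds on all of $[0,1]$.

\step{Step 3: Stability of the Hessian.}
Let $r\ge\ell$. Roundness gives $|T^0(z)-T^0(0)|\asymp|z|$ for $|z|\ge\ell$. So there is a cutoff $\chi\ge0$ with $|\nabla\chi|\le C/r$ such that $\chi(T^0)$ equals one on $B_r$ and vanishes outside $B_{Cr}$. The field $F=(T^t-T^0)\circ(T^0)^{-1}$ satisfies $(\dv F)(T^0)=\tr(H_0^{-1}H_t)-d$. Therefore
\[
\int\chi(T^0)\,p_n\big(\tr(H_0^{-1}H_t)-d\big)=-\int\nabla(\chi\rho_0)\cdot F\le C\Big(\frac1r+\frac1h\Big)\int_{B_{Cr}}|T^t-T^0| .
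\]
Also $\det(H_0^{-1}H_t)=\rho_0(T^0)/\rho_t(T^t)$. By \eqref{eq:close} and \eqref{eq:rho}, we get $\fint_{B_r}\Theta(H_0^{-1}H_t)\le C\delta^{1/4}$.

\step{Step 4: Conclusion.}
Divide $u_t,u_0,V_t,V_0$ by $Ch\delta^{1-\eta}$. By Step 3, \eqref{eq:Theta} and \eqref{eq:ut}--\eqref{eq:rho}, Proposition~\ref{prop:comp} applies with $\alpha=C\delta^c$. Apply \eqref{eq:apriori} at time zero to $\tilde u-u_0$, and undo the normalization. We obtain
\[
|a_\ell(u_t)-a_\ell(u_0)|\le Ch\delta^{1+c_1-2\eta},
\]
where $c_1>0$ depends only on $d,\gamma$. We take $\eta=\min(c_1/4,1/8)$. Next, \eqref{eq:R3} and \eqref{eq:ut} give $|a_{\ell_0}(u_t)-a_\ell(u_t)|\le Ch\delta^{1-\eta+3/8}$. Finally, since $\fl_0(\ell_0)$ and $\fl_1(\ell_0)$ are bounded,
\[
T^1(0)-T^0(0)=\fint_{B_{\ell_0}}(T^1-T^0)+O(\ell_0)=\int_0^1a_{\ell_0}(u_t)\,dt+O(h\delta^2).
\]
Since $a_\ell(u_0)=\cL_n(-\dv v)$, the theorem follows from the choice of $p_n$.\qed

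\section{Bias and Variance Bounds}\label{sec:bv}

We keep the notation of the last proof. Let $\bar K_h$ be the periodization of $K_h$, let $y_n=T^0(0)=y_*+O(h)$, and set
\[
g_n(y)=\cL_n\big(\bar K_h(\cdot-y)-1\big),\qquad G(y)=\frac{\sqrt{\det M_*}}{q_*|\mathbb S^{d-1}|}\,\frac y{(y\cdot M_*y)^{d/2}} .
\]
On $\T$, let $\tilde g_n(y)=(K_h\star G)(y-y_n)$ for $|y-y_n|<1/4$, and $\tilde g_n=0$ elsewhere. Then
\begin{equation}\label{eq:gt}
|\tilde g_n(y)|\le C(h+|y-y_n|)^{1-d}.
\end{equation}
Put $\sigma_n^2=h^{2-d}$ for $d\ge3$, and $\sigma_n^2=\log(1/h)$ for $d=2$. We also need the field $k_h=\nabla(-\Delta)^{-1}(\bar K_h-1)$. Standard bounds on the periodic Green's function give
\begin{equation}\label{eq:kh}
|\nabla^jk_h(y)|\le C_j(h+|y|)^{1-d-j},\qquad y\in[-1/2,1/2]^d .
\end{equation}

\begin{lemma}\label{lem:var}
{\rm(i)} $\sigma_n^{-2}\Cov\tilde g_n(Y_1)\to\Sigma(x)$.

{\rm(ii)} If $d\ge3$, or if \eqref{eq:mean} holds, then $\|g_n-\tilde g_n\|_2=o(\sigma_n)$.

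{\rm(iii)} If $d=2$, then $\Cov g_n(Y_1)\succeq I_2/C$ and $\|g_n\|_\infty\le Ch^{-1}\delta^{-1/8}$ for large $n$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:var}}
For (i), \eqref{eq:gt} shows that $\mathbb E\tilde g_n(Y_1)$ is bounded. By \eqref{eq:gt}, (a) and (b), summing over dyadic annuli gives $\int|\tilde g_n|^2|q-q_*|=o(\sigma_n^2)$. It remains to find the limit of $\sigma_n^{-2}q_*\int\tilde g_n\tilde g_n^\top$. For $d\ge3$, it is $q_*\int_{\R^d}(K\star G)(K\star G)^\top$. Since $\mathcal F[G](\xi)=-iH_*\xi/(2\pi q_*\,\xi\cdot H_*\xi)$, Plancherel's theorem and the substitution $\xi\mapsto M_*\xi$ identify this with $\Sigma(x)$. For $d=2$, we have $K_h\star G=G+O(h/|y|^2)$ for $|y|\ge2h$. The substitution $y\mapsto H_*^{1/2}y$ gives the limit $H_*/(4\pi q_*\sqrt{\det H_*})=\Sigma(x)$.

We prove (ii) by duality, for the pair $(p_n,q_h)$. Decrease $r_0$ so that $\Gamma(r,R)\le(R/r)^{1/8}$ on $[\ell,r_0]$.

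\step{Step 1: Bounds on annuli.}
Partition $\T$ into $\mathcal A_{4h}=\{|y-y_n|\le4h\}$ and the sets $\mathcal A_R=\{R/2<|y-y_n|\le R\}$, $R=8h,16h,\dots$, where distances are taken on the torus. Let $\xi$ be supported in $\mathcal A_R$, with $\|\xi\|_2=R^{d/2-1}$. Then $\int g_n\xi=a_\ell(u)$, where $u$ solves \eqref{eq:pde} with $\dot\rho=K_h\star\xi-\int\xi$.

We have $\|\dot\rho\|_{2d/(d+1)}\le CR^{(d-1)/2}$, and $|\dot\rho|\le C/R$ on $B_{R/4}(y_n)$. By \eqref{eq:sob} and the Poincar\'e inequality in $W^{1,1}$,
\[
\int_{\T}|\nabla u|_{H_0}^2\le CR,\qquad\lambda_r\le C\min\{(R/r)^{1/2},r/R\}\quad(\ell\le r\le r_0).
\]
So \eqref{eq:R1} gives
\begin{equation}\label{eq:NR}
N_r\le C(R/r)^{1/2}\quad(R\le r\le r_0),\qquad N_r\le C\,\Gamma(\ell,R\wedge r_0)\quad(\ell\le r\le R).
\end{equation}
In particular, $\|g_n\|_{L^2(\mathcal A_R)}\le C\,\Gamma(\ell,R\wedge r_0)R^{1-d/2}$.

\step{Step 2: Reduction to constant coefficients.}
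Let $R=R_n\to0$ be such that $\sum_{\ell<\tau\le R}\omega_\tau\to0$. We claim that
\begin{equation}\label{eq:ann}
\|g_n-\tilde g_n\|_{L^2(\mathcal A_R)}=o(R^{1-d/2}).
\end{equation}
Take any sequence $\xi=\xi_n$ as in Step 1. The functions $R(K_h\star\xi)(y_n+R\,\cdot)$ are supported in $B_2$, bounded in $L^2$, and uniformly bounded on $B_{1/4}$. Along a subsequence they converge weakly to some $\xi_\infty$, and $\int\tilde g_n\xi\to\int G\xi_\infty$. By \eqref{eq:NR} and \eqref{eq:W21}, the fields $(\nabla u)(R\,\cdot)$ are locally bounded in $L^{1+c}$. We may assume that they converge weakly to some $\nabla u_\infty$, and then $\fint_{B_t}|\nabla u_\infty|\le Ct^{-1/2}$ for $t\ge1$.

Test \eqref{eq:pde} with $\zeta((T^0-y_n)/R)$, where $\zeta\in\mathcal C_c^\infty(\R^d)$. The Hessian cancels, and \eqref{eq:f0} gives in the limit
\[
p_*\int\nabla u_\infty(z)\cdot(\nabla\zeta)(H_*z)\,dz=\int\zeta\,\xi_\infty .
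\]
That is, $-q_*\dv(M_*\nabla u_\infty)=\xi_\infty(H_*\,\cdot)$. By Liouville's theorem, $\nabla u_\infty$ is the gradient of the Newtonian potential. It is continuous at zero, with $\nabla u_\infty(0)=\int G\xi_\infty$. For fixed small $t$, we have $a_{tR}\to\fint_{B_t}\nabla u_\infty$. Moreover, \eqref{eq:R2}, \eqref{eq:R3} and \eqref{eq:NR} give
\[
|a_\ell-a_{tR}|\le Ct^{3/4}+C\sum_{\ell<\tau\le R}\omega_\tau .
\]
Letting $n\to\infty$ and then $t\to0$, we get $\int(g_n-\tilde g_n)\xi\to0$. This proves \eqref{eq:ann}.

\step{Step 3: Summation.}
By \eqref{eq:omega}, $\omega_\tau\le C\min(\fl_0(\tau)^c,\tau/h)$. Hence \eqref{eq:ann} holds when $R/h$ is bounded, and $\Gamma(\ell,R\wedge r_0)\le C(R/h)^{1/8}$. For $d\ge3$, the annuli with $R>Lh$ therefore contribute at most $CL^{-3/4}h^{2-d}$ to $\|g_n-\tilde g_n\|_2^2$. This proves (ii) for $d\ge3$.

Under \eqref{eq:mean}, estimates \eqref{eq:omega} and \eqref{eq:qh} give $\omega_\tau\le C\min\{(\tau+h)^{c\beta},\tau/h\}$. Hence
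\begin{equation}\label{eq:dini}
\sum_{\ell<\tau\le R}\omega_\tau\le C(R+h)^{c\beta/2}\qquad(R\le r_0).
\end{equation}
So $\Gamma$ is bounded, and \eqref{eq:ann} holds for every sequence $R_n\to0$. For $d=2$ there are $O(\log(1/h))$ annuli, and (ii) follows.

For (iii), note that $\int g_n=0$. Thus, for a unit vector $e$,
\[
\operatorname{Var}\big(e\cdot g_n(Y_1)\big)\ge\frac1\gamma\int_{\mathcal A_{4h}}(e\cdot g_n)^2=\frac1\gamma\int_{B_4}(e\cdot K\star G)^2+o(1).
\]
The last integral is bounded below. Otherwise $e\cdot K\star G$ would vanish on $B_4$ for some $e$, hence everywhere by analyticity outside $\bar B_1$, although its Fourier transform is nonzero. The uniform bound follows from \eqref{eq:energy}, \eqref{eq:apriori} and \eqref{eq:kh}, with $v=k_h(\cdot-y)$.\qed

\subsection{Proof of Proposition~\ref{prop:bias}}
(i) Taylor's formula gives $\|v_h\|_\infty\le Ch^s$. Fix a small $h$, and now take $\ell\asymp h^{s+1}$. As before, replace $p$ by a smooth density so close to it that all maps change by at most $\ell^2$, and that the pairs $(p,q_{h'})$, $h/2\le h'\le h$, satisfy $\fl\le\epsilon_0$ on $[\ell,r_0]$. Here $r_0$ does not depend on $h$. By \eqref{eq:dini}, $\Gamma$ is bounded. The velocity $\nabla u$ of the map along the path \eqref{eq:vh} satisfies
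\begin{equation}\label{eq:data}
N_{r_0}+\sup_{\ell\le\tau\le r_0}\lambda_\tau\le Ch^s,
\end{equation}
by \eqref{eq:pde} and \eqref{eq:energy}. So \eqref{eq:R1} gives $|a_\ell(u)|\le Ch^s\log(1/h)$. Each map differs at zero from its average over $B_\ell$ by $O(\ell)$. Integrating in $h'$, we get $|\bar T_h(0)-\bar T_{h/2}(0)|\le Ch^{s+1}\log(1/h)$. Sum this over $h,h/2,h/4,\dots$.

(ii) The function $g(y)=\int_{B_1}|q(y+z)-q(y)||z|^{-d-\beta}dz$ is integrable, and $|v_h|\le C\min(1,h^\beta g)$. For almost every regular $x$, we have $q(y_*)=q_*$ and $g(y_*)+\cM g(y_*)<\infty$. Then \eqref{eq:mean} holds. Moreover $\fint_{B_\tau}|V|\le Ch^\beta$ for all $\tau\ge\ell$: use $\cM g$ for $\tau\ge h$, and \eqref{eq:mean} for $\tau<h$. H\"older's inequality and \eqref{eq:W21} give \eqref{eq:data} with $s=c\beta$, and we conclude as in (i).\qed

\section{Proof of the Main Result}\label{sec:pf}

We prove Theorem~\ref{thm:clt}. Write $h=h_n$ and set $\delta=(nh^d)^{-1/2}\log^2n$. The bandwidth condition implies that $\delta$ is at most a negative power of $n$, and that $h\ge n^{-1/d}$, for large $n$. So $\delta\le h^\kappa$ for some $\kappa>0$.

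We have $\hat q_n=q_h-\dv v$ with $v=k_h\star(Q_n-q)$. By \eqref{eq:kh}, for $j\le2$, the summands of $h^j\nabla^jv(y)$ are bounded by $Ch^{1-d}$ and have variance at most $Ch^{2-d}\log n$. Apply Bernstein's inequality on a grid of mesh $n^{-3}$, and use \eqref{eq:kh} between grid points. This shows that \eqref{eq:v} holds with probability tending to one. On that event, Theorem~\ref{thm:lin} gives
\[
\hat T_n(x)-\bar T_h(x)=\frac1n\sum_{i=1}^n\big(g_n(Y_i)-\mathbb Eg_n(Y_i)\big)+O(h\delta^{1+c}).
\]
The remainder is negligible, because $\sqrt{nh^{d-2}}\,h\delta^{1+c}=\delta^c\log^2n\to0$.

Suppose that $d\ge3$ or that \eqref{eq:mean} holds. By Lemma~\ref{lem:var}(ii) and Chebyshev's inequality, replacing $g_n$ by $\tilde g_n$ changes the sum by $o_p(\sigma_n/\sqrt n)$. By \eqref{eq:gt}, $\|\tilde g_n\|_\infty/(\sigma_n\sqrt n)\le C(nh^d)^{-1/2}\to0$. Lindeberg's theorem and Lemma~\ref{lem:var}(i) now give (i) and the second claim of (ii).

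For the first claim of (ii), take $\Sigma_n(x)=\Cov g_n(Y_1)$. Lindeberg's theorem applies by Lemma~\ref{lem:var}(iii), since $\|g_n\|_\infty/\sqrt n\le C\delta^{7/8}$. Finally, the assumptions of (iii) give $\sqrt{nh^{d-2}}\,|\bar T_h(x)-T_0(x)|\to0$.\qed

\section{Discussion}\label{sec:disc}

Two questions about $\hat T_n$ are not settled here. First, we cover every exponent $a<1/d$, but not bandwidths which exceed $n^{-1/d}$ only by a subpolynomial factor. The obstacle is the loss $\delta^{-\eta}$ in \eqref{eq:apriori}. Second, for $d=2$, we prove asymptotic normality for all measurable densities but identify the normalization only under \eqref{eq:mean}. In the plane all scales contribute equally to the variance, and we do not know whether that condition can be dropped.

\appendix

\section{Proof of Proposition~\ref{prop:comp}}\label{app:comp}

All sections are those of the potential $\varphi$ with Hessian $H$.

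\step{Step 1: A truncation operator.}
Let $\Omega$ be a bounded open set. We also allow periodic open sets which contain only sections of small volume and diameter, in which case we carry out the construction on the torus. The Whitney covering lemma in spaces of homogeneous type \cite{CW} gives sections $\cS_i=\cS(z_i,t_i)$ and $\cS_i^*=\cS(z_i,C_1t_i)$ such that:
\begin{itemize}
\item the $\cS_i$ cover $\Omega$, and the $\cS_i^*$ lie in $\Omega$ and have bounded overlap;
\item $\cS(z_i,C_2t_i)\not\subset\Omega$;
\item if $\cS(z_i,2t_i)$ meets $\cS(z_j,2t_j)$, then $t_i\asymp t_j$ and $\cS_j\subset\cS_i^*$.
\end{itemize}
Let $L_i$ be a linear map which makes $\cS_i$ round, as in Theorem~\ref{thm:back}(iii). Composing a cutoff with the function that defines $\cS_j$, and normalizing, gives a partition of unity $(\chi_j)$ on $\Omega$. It is subordinate to the sections $\cS(z_j,2t_j)$, and $|L_i^\top\nabla\chi_j|\le Ct_i^{-1/2}$ on $\cS_i$.

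For Lipschitz $\phi$, set $\Pi\phi=\sum_j\chi_j\fint_{\cS_j}\phi$ on $\Omega$, and $\Pi\phi=\phi$ elsewhere. Since $\varphi$ is smooth and uniformly convex, $\Pi\phi$ is Lipschitz, with a constant that we do not use. Thus $\nabla\Pi\phi=\nabla\phi$ almost everywhere off $\Omega$. The Poincar\'e inequality in $W^{1,1}$ on the convex set $L_i^{-1}\cS_i^*$ gives
\begin{equation}\label{eq:Pi}
|L_i^\top\nabla\Pi\phi|\le C\fint_{\cS_i^*}|L_i^\top\nabla\phi|\quad\text{on }\cS_i .
\end{equation}
Call a field $H'$ \emph{admissible} if $\fint_{\cS_i^*}|L_i^\top H'L_i|+|(L_i^\top H'L_i)^{-1}|\le C$ for all $i$. By \eqref{eq:W21}, $H$ is admissible, even with powers $1+c$. Applying \eqref{eq:norms} in the coordinates $L_i$, we get for admissible $H',H''$
\begin{equation}\label{eq:Pi2}
\int_{\cS_i}|\nabla\Pi\phi|_{H'}^2\le C\int_{\cS_i^*}|\nabla\phi|_{H''}^2 .
\end{equation}

\step{Step 2: Small sets carry little energy.}
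Let $\mu(E)=\int_E|\nabla u|_H^2$. We claim that
\begin{equation}\label{eq:meyers}
\mu(E)\le C(|E|/r^d)^c\,r^d\quad\text{for open }E\subset B_r,\ r\ge\ell .
\end{equation}
For a bounded open set $E$, let $E^+\supset E$ be the union of all sections in which $E$ has density greater than $\vartheta$. The maximal inequality for sections gives $|E^+|\le C|E|/\vartheta$. Apply Step 1 to $\Omega=E^+$. The density of $E$ in each $\cS_i^*$ is at most $C\vartheta$. Splitting the average in \eqref{eq:Pi} according to $E$, and using \eqref{eq:W21}, we find
\[
\int_{E^+}|\nabla\Pi u|_H^2\le C\mu(E^+\setminus E)+C\vartheta^c\mu(E^+).
\]
Testing \eqref{eq:pde} with $u-\Pi u$ gives $\mu(E^+)\le C\int_{E^+}|\nabla\Pi u|_H^2+|V|_H^2$. For a fixed small $\vartheta$, these two bounds yield
\[
\mu(E)\le(1-1/C_3)\,\mu(E^+)+\int_{E^+}|V|_H^2,\qquad|E^+|\le C_3|E|,
\]
where $C_3$ depends only on $d,\gamma$.

To prove \eqref{eq:meyers}, we may assume that $\nu=|E|/r^d$ is small. Define $E_0=E$ and $E_{k+1}=E_k^+$, and stop at the last $k$ with $C_3^k\le\nu^{-1/2}$. The sections forming $E_{k+1}$ meet $E_k$ and have volume at most $|E_k|/\vartheta$. By \eqref{eq:diam} and induction, all these sets stay within distance $C\nu^{c/2}r$ of $E$, hence in $B_{2r}$. Since $\mu(B_{2r})\le Cr^d$ and $\int_{E_k}\tr H^{-1}\le C(|E_k|/r^d)^cr^d$, iteration gives \eqref{eq:meyers}.

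\step{Step 3: The exceptional set.}
Put $D=|H-H_0|+|H^{-1}-H_0^{-1}|$, $\Lambda=\alpha^{-1/(2d^2)}$, and
\[
\Omega=\{\cM(\tr H)>\Lambda\}\cup\{\cM D>\alpha^{1/2}\}.
\]
A ball which meets $B_r$ either lies in $B_{3r}$, or lies in a comparable ball centered at zero. So the weak-type inequality gives $\|1_\Omega\|_*\le C\alpha^c$.

Every section $\cS\subset\Omega$ which meets $B_r$, $r\ge\ell$, lies in $B_{2r}$. Otherwise $r'=\sup_{\cS}|z|\ge2r$, so that $\operatorname{diam}\cS\ge r'/2$ and $|\cS|\le C\alpha^cr'^d$, contradicting \eqref{eq:diam}. Taking $r=\sqrt d$, we see from periodicity and \eqref{eq:diam} that all sections in $\Omega$ are small. Let $\Pi$ be the periodic operator attached to $\Omega$.

We show that $H_0$ is admissible. Choose $z\in\cS(z_i,C_2t_i)\setminus\Omega$. The averages of $\Delta\varphi$ over balls centered at $z$ are at most $\Lambda$. By the mean value formula and convexity, $\varphi$ exceeds its tangent plane at $z$ by at most $C\Lambda|\cdot-z|^2$. Hence $\cS(z_i,Ct_i)\supset\cS(z,t_i)$ contains a ball of radius $\sqrt{t_i/\Lambda}/C$. It follows that $|L_i^{-1}|\le C\Lambda^{1/2}$ and, as $\det L_i=1$, that $|L_i|\le C\Lambda^{(d-1)/2}$. So $\cS_i^*$ lies in a ball about $z$ of volume $C\Lambda^{d(d-1)/2}|\cS_i^*|$, and
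\[
\big(|L_i|^2+|L_i^{-1}|^2\big)\fint_{\cS_i^*}D\le C\Lambda^{d^2}\alpha^{1/2}=C .
\]
Since $H$ is admissible, so is $H_0$.

\step{Step 4: The residual.}
Set $\tilde u=\Pi u$. Test the equation of $u_0$ with $\phi$, and that of $u$ with $\Pi\phi$. Writing $\cE_0$ for the form of $(p,\rho_0)$, we get
\[
\cE_0(\tilde u-u_0,\phi)=\int p\,\big[H_0^{-1}(\nabla\Pi u-V_0)\cdot\nabla\phi-H^{-1}(\nabla u-V)\cdot\nabla\Pi\phi\big].
\]
Off $\Omega$, we have $|H^{1/2}H_0^{-1}H^{1/2}-I|\le\Lambda\alpha^{1/2}\le\alpha^{1/4}$. There the integrand is at most
\[
C\big(\alpha^{1/4}|\nabla u-V|_H+|V-V_0|_{H_0}\big)|\nabla\phi|_{H_0},
\]
and $\||V-V_0|_{H_0}^2\|_*\le C\alpha^c$ by \eqref{eq:W21}.

Let $\phi$ be supported in $B_r$. On $\Omega$, only the indices for which $\cS_i^*$ meets $B_r$ contribute, and these sections lie in $B_{2r}$. Apply \eqref{eq:Pi2} to both $u$ and $\phi$. The integral over $\Omega$ is then at most
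\[
C\Big(\int_{\Omega\cap B_{2r}}|\nabla u|_H^2+\tr H^{-1}+\tr H_0^{-1}\Big)^{1/2}\Big(\int|\nabla\phi|_{H_0}^2\Big)^{1/2}.
\]
The first integral is at most $C\alpha^cr^d$, by \eqref{eq:meyers} and \eqref{eq:W21}. This bounds $\lambda_r(\tilde u-u_0)$. The same computation on $\T$, with $\phi=\tilde u-u_0$, bounds the global energy. Finally, \eqref{eq:norms}, \eqref{eq:Pi2} and \eqref{eq:meyers} give
\[
\fint_{B_r}|\nabla(u-\tilde u)|\le C\big(r^{-d}\mu(\Omega\cap B_{2r})\big)^{1/2}\le C\alpha^c .
\]
This completes the proof.\qed

\section{Proof of Theorem~\ref{thm:reg}}\label{app:reg}

Suppose first that $p,q\in\mathcal C^s$ with $s\in(0,1)$. By Theorem~\ref{thm:back}(i), the fields $\nabla\bar T_h$ are bounded in $\mathcal C^s$ and converge uniformly to $\nabla T_0$. This gives (c). Apply the Schauder estimate for equations in divergence form to \eqref{eq:pde}, for mollifications of $p$ and $q$. It yields $\|\partial_h\bar T_h\|_\infty\le C\|v_h\|_{\mathcal C^{s/2}}\le Ch^{s/2}$, and (b) follows.

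In general, $T_0$ and its inverse preserve null sets. So for almost every $x$, (a) holds and $T_0$ has a positive definite derivative $H_*$ with $q_*\det H_*=p_*$. We consider only such points from now on.

\subsection{Scales above the Bandwidth}

\begin{lemma}\label{lem:above}
For almost every $x$, $\ \sup_{r\ge h}\fint_{B_r(x)}|\bar T_h-T_0|=o(h)$ as $h\to0$.
\end{lemma}

\begin{proof}
\step{Step 1: A square function estimate.}
Let $p,q$ be smooth for now. Let $\varphi_h,\psi_h,H_h,u_h$ correspond to the path \eqref{eq:vh}, and put $e_h=\int_{\T}|\nabla u_h|_{H_h}^2$. We claim that $\int_0^{h_0}e_h\,dh/h\le C$.

For a large constant $L$, set
\[
b_h(y)=\sup_z|v_h(z)|^2e^{-|y-z|/(Lh)},\qquad Z_h=\sup_{0\le\tau\le h}\int_{\T}b_h\Delta\psi_\tau .
\]
Then $b_h\le C$ independently of $L$, and $|\nabla b_h|\le b_h/(Lh)$. By \eqref{eq:energy}, $e_h\le CZ_h$. Since $\partial_\tau\nabla\psi_\tau=-(H_\tau^{-1}\nabla u_\tau)\circ\nabla\psi_\tau$, integration by parts and \eqref{eq:norms} give
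\[
Z_h-\int b_h\Delta\psi_0\le\frac1{Lh}\int_0^h\!\!\int b_h|\partial_\tau\nabla\psi_\tau|\,d\tau\le\frac CLZ_h^{1/2}\fint_0^hZ_\tau^{1/2}d\tau .
\]
Thus $Z_h\le2\int b_h\Delta\psi_0+CL^{-2}\fint_0^hZ_\tau\,d\tau$. As $q$ is smooth, $Z_h=O(h^2)$. We may therefore integrate against $dh/h$ and absorb the last term, for $L$ large. This gives $\int_0^{h_0}Z_h\,dh/h\le4\int_0^{h_0}\!\int b_h\Delta\psi_0\,dh/h$.

The Sobolev embedding on balls of radius $h$ gives
\[
\int b_h\Delta\psi_0\le C\sum_{j\le d}\int|(\nabla^jJ)_h\star q|^2\,\cM(\Delta\psi_0).
\]
Each $\nabla^jJ$ has integral zero. By the Littlewood--Paley inequality, $\int_0^{h_0}|(\nabla^jJ)_h\star q|^2dh/h$ is bounded in $L^k(\T)$ for every $k<\infty$, in terms of $\|q\|_\infty$. By \eqref{eq:W21}, $\cM(\Delta\psi_0)$ is bounded in $L^{1+c}$. H\"older's inequality proves the claim.

\step{Step 2: Passage to a point.}
Apply Step 1 to a sequence of mollifications of $p$ and $q$. The measures $|\nabla u_\tau(z)|_{H_\tau}^2\,dz\,d\tau/\tau$ on $\T\times[0,h_0]$ have a weak limit point $\mu$. Put $\mu_h=\mu(\cdot\times(0,h])$. These measures decrease to zero, so $\cM\mu_h\to0$ almost everywhere.

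For the mollified densities and $h'\le h\le r$, Cauchy--Schwarz gives
\[
\Big(\frac1h\fint_{B_r(x)}|\bar T_{h'}-T_0|\Big)^2\le\Big(\sup_{\tau\le h}\fint_{B_r(x)}\Delta\varphi_\tau\Big)\int_0^h\frac\tau h\fint_{B_r(x)}|\nabla u_\tau|_{H_\tau}^2\,\frac{d\tau}\tau .
\]
Testing against a cutoff shows that $\fint_{B_r(x)}\Delta\varphi_\tau\le Cr^{-1}\fint_{B_{2r}(x)}|\bar T_\tau-T_0(x)|$. Now remove the mollification. The maps converge uniformly. Since the weight $\tau/h$ vanishes at $\tau=0$, the last integral has limit superior at most $C\cM\mu_h(x)$. Hence the finite quantity $A_h=h^{-1}\sup_{h'\le h\le r}\fint_{B_r(x)}|\bar T_{h'}-T_0|$ satisfies
\[
A_h^2\le C\Big(A_h+\sup_z\frac{|T_0(z)-T_0(x)|}{|z-x|}\Big)\cM\mu_h(x).
\]
The supremum is finite at a point of differentiability, so $A_h\to0$ almost everywhere.
\end{proof}

By Lemma~\ref{lem:above} and \eqref{eq:mono}, for almost every $x$,
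\begin{equation}\label{eq:above}
\sup_{z\in B_r(x)}|\bar T_h(z)-y_*-H_*(z-x)|=o(r)\quad\text{as }r\to0,\text{ uniformly in }h\le r .
\end{equation}
This proves (b). It also proves (c) for $|z-x|\ge h/C$, for any fixed $C$.

\subsection{A Flow Driven by the Source Density}
Below the bandwidth, the best affine approximation of the map changes from one scale to the next by amounts which are square summable, but perhaps not summable. The next lemma provides the cancellation that we need. It uses Gordin's martingale decomposition \cite{Go} and a discrete form of the construction of stochastic flows \cite{Ku}.

\begin{lemma}\label{lem:flow}
Let $k\in\mathcal C_c^\infty(\R^N\times\R^d;\R^N)$ satisfy $\int k(a,z)\,dz=0$ for all $a$, and put $F_j(a)=\int k(a,z)\,p(x+2^{-j}z)\,dz$. For almost every $x$ and every $\epsilon>0$, there is $i_0$ with the following property. If $j_0\ge i_0$ and $a_{j+1}=a_j+F_j(a_j)+e_j$ for $j_0\le j<j_1$, then
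\[
|a_{j_1}-a_{j_0}|\le\epsilon+4\sum_j|e_j| .
\]
\end{lemma}

\begin{proof}
Let $x$ be uniformly distributed on $\T$. View $F_j$ as a centered random element of a Hilbert--Sobolev space $\mathcal H$ on $\R^N$ which embeds in $\mathcal C^{N+2}$, and write $\|\cdot\|$ for the norm of $L^2(\T;\mathcal H)$. Let $\Delta_l=\mathbb E_{l+1}-\mathbb E_l$, $l\ge0$, be the dyadic martingale differences. The standard estimates for the Haar system give $\|\Delta_lF\|\le C2^{\mp l/4}\|(-\Delta_x)^{\pm1/8}F\|$. By Plancherel's theorem,
\[
\|\Delta_lF_j\|\le C2^{-|l-j|/4}\alpha_j,\qquad\alpha_j^2=\sum_{\xi\ne0}|\mathcal F[p](\xi)|^2\min\big(2^{-j}|\xi|,2^j/|\xi|\big)^{3/2},
\]
and $\sum_j\alpha_j^2<\infty$. Define martingale differences $m_l=\sum_j\Delta_lF_j$, and set
\[
G_j=\sum_{i<j}(F_i-m_i)=\sum_{i<j\le l}\Delta_lF_i-\sum_{l<j\le i}\Delta_lF_i .
\]
Then $\sum_j\|F_j\|^2+\|m_j\|^2+\|G_j\|^2<\infty$. So $\kappa_j=|F_j|_{\mathcal H}^2+|m_j|_{\mathcal H}^2+|G_j|_{\mathcal H}^2+|G_{j+1}|_{\mathcal H}^2$ is almost surely summable. Since $F_j=m_j+G_{j+1}-G_j$, the points $\tilde a_j=a_j-G_j(a_j)$ satisfy, for large $j$,
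\[
\tilde a_{j+1}=\tilde a_j+m_j(\tilde a_j)+\tilde e_j,\qquad|\tilde e_j|\le2|e_j|+C\kappa_j .
\]

Define $\Phi_{i_0}=\mathrm{Id}$ and $\Phi_{j+1}=\Phi_j+m_j\circ\Phi_j$. All $m_j$ are supported in a fixed ball, and $\Phi_j-\mathrm{Id}$ is a martingale in the Hilbert space $W^{N+2,2}(\R^N)$, which embeds in $\mathcal C^1$. As long as its norm is at most one, the chain rule and Sobolev embedding give $\|m_j\circ\Phi_j\|_{W^{N+2,2}}\le C|m_j|_{\mathcal H}$. Stopping and Doob's inequality yield, for $\epsilon\le1/2$,
\[
\mathbb P\Big(\sup_{j\ge i_0}\|\Phi_j-\mathrm{Id}\|_{\mathcal C^1}>\epsilon/4\Big)\le C\epsilon^{-2}\sum_{j\ge i_0}\|m_j\|^2 .
\]
The right side tends to zero. So, almost surely, the supremum is at most $\epsilon/4$ for arbitrarily large $i_0$. In that case the maps $\Phi_j^{-1}$ are $2$-Lipschitz. As $\Phi_{j+1}^{-1}(\tilde a_j+m_j(\tilde a_j))=\Phi_j^{-1}(\tilde a_j)$, we get $|\Phi_{j+1}^{-1}(\tilde a_{j+1})-\Phi_j^{-1}(\tilde a_j)|\le2|\tilde e_j|$. Sum over $j$, and take $i_0$ large.
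\end{proof}

We also need a weak measure of the oscillation of $p$. For $r_j=2^{-j}$ and an integer $R$, let
\[
D_j(x)=\inf_{k\in\R}\|p(x+r_j\,\cdot)-k\|_{W^{-1,2}(B_R)} .
\]
Let $p_j$ be the part of $p$ with frequencies at most $2^j$. By the Poincar\'e inequality,
\[
D_j(x)^2\le C\fint_{B_{Rr_j}(x)}r_j^2|\nabla p_j|^2+r_j^{-2}|\nabla\Delta^{-1}(p-p_j)|^2 .
\]
Integrating in $x$ and using Plancherel's theorem, we see that $\sum_jD_j^2<\infty$ almost everywhere, for every $R$.

\subsection{Scales below the Bandwidth}
Take a point $x$ at which \eqref{eq:above} holds, $\sum_jD_j^2<\infty$ for all $R$, and Lemma~\ref{lem:flow} holds for the countably many kernels specified in Step 4. Almost every point qualifies. Fix $R$ large in terms of $M_*$. Translate so that $x=0$ and $\bar T_h(0)=0$. Let $\rho$ be the translated density $q_h$, and let $S=\nabla\psi$ be the inverse map. All $o(1)$ terms refer to $h\to0$. Define
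\[
E_j=\frac1{r_j}\min_{M=M^\top,\ b}\Big(\fint_{B_{2r_j}}|S(y)-My-b|^2dy\Big)^{1/2},\qquad o_j=\sup_{B_{r_j}}|\rho-\rho(0)|,
\]
and let $(M_j,b_j)$ be the minimizer. Comparing consecutive scales gives
\begin{equation}\label{eq:cons}
E_{j+1}+|M_{j+1}-M_j|+|b_{j+1}-b_j|/r_j\le CE_j .
\end{equation}
Choose $j_0$ with $h/2<r_{j_0}\le h$. By \eqref{eq:above}, $E_{j_0}+|M_{j_0}-M_*|=o(1)$. By (a) and (b), $|\nabla\rho|=o(1/h)$ on $B_h$. Hence $\sum_{j\ge j_0}(o_j+D_j^2)=o(1)$. We will prove that
\begin{equation}\label{eq:goal}
\sup_{j\ge j_0}\big(E_j+|M_j-M_*|\big)=o(1).
\end{equation}
Since $S(0)=0$, \eqref{eq:goal} and \eqref{eq:mono} give $|S(y)-M_*y|=o(|y|)$ uniformly on $B_{h/2}$. Together with \eqref{eq:above}, this proves (c), and so the theorem.

\step{Step 1: Two inequalities.}
Rescale to $r_j=1$, and write $\|\cdot\|$ for the norm of $L^2(B_1)$. Let $\nabla w=My+b-S$, with $M$ symmetric and near $M_*$, and assume that $\alpha=\sup_{B_1}|\nabla w|$ is small. The homeomorphism $U(y)=y-M^{-1}\nabla w(y)$ pushes $\rho$ forward to $\tilde p=\det M\,p(M\cdot+b)$, and $U^{-1}(B_{1/2})\subset B_1$. For $f$ supported in $B_{1/2}$, we have
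\begin{equation}\label{eq:push}
\int(f-f(U))\rho=\int f(\rho-\tilde p).
\end{equation}
A Taylor expansion gives
\begin{equation}\label{eq:weak}
\Big|\rho(0)\int\nabla f\cdot M^{-1}\nabla w-\int f(\rho(0)-\tilde p)\Big|\le C\|f\|_{\mathcal C^2}\big(\|\nabla w\|^2+o_j\big).
\end{equation}
Put $\beta_j=o_j+D_j$. There is a constant $k$ with $\|\rho-\tilde p-k\|_{W^{-1,2}(B_1)}\le C\beta_j$. Integrating by parts in \eqref{eq:weak}, for a fixed $f$ of integral one, shows that $|k|\le C(\|w\|+\beta_j+\alpha\|\nabla w\|)$.

Now take $f=\chi^2w$ in \eqref{eq:push}, where $\chi\ge0$ is supported in $B_{1/2}$ and equals one on $B_{1/3}$. Convexity of $\psi$ gives $w-w(U)\ge\frac12\nabla w\cdot M^{-1}\nabla w$. Hence
\begin{gather*}
f-f(U)\ge\chi(U)^2|\nabla w|^2/C-C|w||\nabla w|(\chi(U)+\alpha),\\
\|\nabla f\|\le C\big(\|\chi(U)\nabla w\|+\|w\|+\alpha\|\nabla w\|\big).
\end{gather*}
The right side of \eqref{eq:push} is at most $C\beta_j\|\nabla f\|+C|k|\|w\|$. Young's inequality yields
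\begin{equation}\label{eq:cacc}
\|\nabla w\|_{L^2(B_{1/4})}\le C\big(\|w\|+\beta_j+\alpha\|\nabla w\|\big).
\end{equation}

\step{Step 2: Decay of the excess.}
We claim that there are $m\in\mathbb N$ and $\epsilon,C>0$ such that
\begin{equation}\label{eq:decay}
E_j\le\epsilon,\quad|M_j-M_*|\le\epsilon\quad\Longrightarrow\quad E_{j+m}\le\tfrac12E_j+C\beta_j .
\end{equation}
Suppose that this fails for a given $m$. By \eqref{eq:cons}, there is a sequence of rescaled configurations with $E=E_j\to0$, $M_j\to M_*$, $\beta_j/E\to0$ and $E_{j+m}>E/2$. Let $w$ correspond to $(M_j,b_j)$ and have mean zero on $B_1$. Then $\alpha\to0$ by \eqref{eq:mono}. Along a subsequence, $w/E\to w_\infty$ in $L^2(B_1)$, with $\|w_\infty\|_{W^{1,2}}\le C$.

By \eqref{eq:weak}, $\dv(H_*\nabla w_\infty)$ is constant on $B_{1/2}$. So the quadratic Taylor polynomial $P$ of $w_\infty$ at zero satisfies $|w_\infty-P|\le C|y|^3$ on $B_{1/4}$. The function $w-EP$ has the form required in Step 1. Apply \eqref{eq:cacc} to it at scale $r_{j+m-3}$. The terms involving $\beta$ and $\alpha$ are $o(E)$, and we get $\limsup E_{j+m}/E\le C2^{-m}$. For large $m$ this is a contradiction.

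Let $j_1>j_0$ be any index such that $|M_j-M_*|\le\epsilon$ for $j_0\le j<j_1$. By \eqref{eq:cons}, \eqref{eq:decay} and induction, $E_j\le\epsilon$ for $j_0\le j\le j_1$, and $\sum_{j_0}^{j_1}E_j^2\le CE_{j_0}^2+C\sum_{j\ge j_0}\beta_j^2$. Since $S(0)=0$, \eqref{eq:mono} gives $|b_{j_1}|/r_{j_1}=o(1)$. Also $|b_j|\le|b_{j_1}|+C\sum_{j\le i<j_1}r_iE_i$. Thus, uniformly in $j_1$,
\begin{equation}\label{eq:sum}
\sum_{j=j_0}^{j_1}\varepsilon_j=o(1),\qquad\text{where }\varepsilon_j=E_j^2+|b_j|^2/r_j^2+D_j^2+o_j .
\end{equation}

\step{Step 3: Motion of the matrices.}
Let $\eta^M(y)$ be a smooth probability density proportional to a fixed bump function of $y\cdot My$, and supported in $B_{1/4}$ for $M$ near $M_*$. Write $\eta_r^M=r^{-d}\eta^M(\cdot/r)$. By Newton's theorem,
\[
\eta_{1/2}^M-\eta_1^M=-\dv(M^{-1}\nabla\zeta^M)
\]
for some $\zeta^M\in\mathcal C_c^\infty(B_{1/2})$ which depends smoothly on $M$. Set $\tilde M_j=\int\eta_{r_j}^{M_j}\nabla^2\psi$. Integration by parts and \eqref{eq:cons} give $|\tilde M_j-M_j|\le CE_j$ and
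\[
\tilde M_{j+1}-\tilde M_j=\int\big(\eta_{r_{j+1}}^{M_j}-\eta_{r_j}^{M_j}\big)\nabla^2\psi+O(E_j^2).
\]
After rescaling, the $(i,l)$ entry of the integral is $-\int\nabla f\cdot M_j^{-1}\nabla w$, with $f=\partial_{il}\zeta^{M_j}$. Since $\int f=0$, \eqref{eq:weak} shows that it equals
\[
\frac1{\rho(0)}\int(\partial_{il}\zeta^{M_j})\big(M_j^{-1}(z-b_j/r_j)\big)\,p(r_jz)\,dz+O(E_j^2+o_j).
\]
This kernel has integral zero, and is a Lipschitz function of $(M_j,b_j/r_j)$ with values in $W_0^{1,2}(B_R)$. Replacing these parameters by $(\tilde M_j,0)$ therefore costs at most $C(E_j+|b_j|/r_j)D_j$. We obtain, for $j_0\le j<j_1$,
\begin{equation}\label{eq:drift}
\tilde M_{j+1}=\tilde M_j+\frac1{\rho(0)}\int(\nabla^2\zeta^{\tilde M_j})(\tilde M_j^{-1}z)\,p(r_jz)\,dz+O(\varepsilon_j).
\end{equation}

\step{Step 4: Conclusion.}
Equation \eqref{eq:drift} has the form required by Lemma~\ref{lem:flow}, for $a_j=(\tilde M_j,\rho(0))$, once the kernel is cut off in $a$. For each integer $N'$, one bump function and one cutoff serve all parameters whose eigenvalues and last coordinate lie in $[1/N',N']$. These are the countably many kernels mentioned above.

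By Lemma~\ref{lem:flow} and \eqref{eq:sum}, $|\tilde M_{j_1}-\tilde M_{j_0}|=o(1)$. Hence $|M_{j_1}-M_*|=o(1)$, uniformly in $j_1$. For small $h$ this is less than $\epsilon$, so by induction every $j_1>j_0$ is allowed. Together with \eqref{eq:sum}, this proves \eqref{eq:goal}.\qed

\end{document}
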